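\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cB{\mathcal{B}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lin}{Lin}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Lines and hyperbolicity in homogeneous varieties]{Lines and Hyperbolicity of Very General Hypersurfaces in Homogeneous Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Mioranci's conjecture that a very general ample hypersurface $X$ in a rational homogeneous variety of dimension $n\geq5$ is algebraically hyperbolic if it contains no line. More generally, if $K_X$ is at least $(n-1)/2$ times the minimal ample class, then outside its lines $X$ is algebraically hyperbolic and all its subvarieties are of general type. We also complete the classification for $n=4$.
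\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{0.1. Subvarieties of a very general hypersurface}

Let $A=G/P$ be a complex rational homogeneous variety of dimension $n$. Let $H_1,\dots,H_\rho$ be the primitive generators of its nef cone, and put $H=\sum H_i$. We study a very general member $X$ of an ample linear system on $A$. Write
\[ K_X=\sum\kappa_iH_i,\qquad \kappa=\min_i\kappa_i , \]
and let $\Lin(X)$ be the union of the lines in $X$. If $\kappa\geq1$, this is a proper closed subset.

Suppose that $\kappa\geq(n-1)/2$. We show that if $Y\not\subset\Lin(X)$ is a subvariety of positive dimension and $Y'\to Y$ is a resolution, then
\[ K_{Y'}-\frac1{4n}H\quad\text{is pseudo-effective} \]
(Theorem \ref{main}). Thus $Y$ is of general type, and a curve $C\not\subset\Lin(X)$ of geometric genus $g$ satisfies
\[ 2g-2\geq\frac1{4n}\,H\cdot C . \]
No assumption is made on the Picard number of $A$ or on the type of $G$. For a Grassmannian $G(k,m)$, for instance, the result applies in all degrees $d\geq m+(k(m-k)-1)/2$.

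\subsection*{0.2. The classification}

Recall that $X$ is \emph{algebraically hyperbolic} if there is an $\varepsilon>0$ such that $2g-2\geq\varepsilon H\cdot C$ for all curves $C\subset X$. For $n\geq5$ we prove that the following are equivalent (Theorem \ref{five}):
\begin{itemize}
\item[(i)] $X$ is algebraically hyperbolic;
\item[(ii)] every subvariety of $X$ is of general type;
\item[(iii)] $X$ contains no line;
\item[(iv)] $\kappa\geq n-3$.
\end{itemize}
For $n=4$ they are again equivalent, except when $A$ has a factor $\PP^2$ on which $X$ has degree $4$. In that case (i) and (ii) fail (Theorem \ref{four}).

\subsection*{0.3. History of the problem}

The conjectures of Lang \cite{La} and Demailly \cite{De} predict that a variety of general type has a proper closed subset outside which both (i) and (ii) hold. Most of the work on very general hypersurfaces concerns $A=\PP^n$. There, for $n\geq5$, algebraic hyperbolicity in degree $d\geq2n-2$ results from the work of Clemens \cite{Cl}, Ein \cite{Ein}, Voisin \cite{Vo}, Pacienza \cite{Pa}, Clemens and Ran \cite{ClR}, and Yeong \cite{Ye}. The sextic threefold was recently settled by Lou and Zhao \cite{LZ}. Coskun and Riedl \cite{CR2} proved algebraic hyperbolicity outside the lines for $d\geq(3n+2)/2$; our condition reads $d\geq(3n+1)/2$. As they point out, there are conics outside the lines when $d\leq(3n-2)/2$. So the coefficient $1/2$ in our bound on $\kappa$ cannot be lowered.

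For arbitrary $A$ of dimension at least $4$, Mioranci \cite{Mi} proved that $X$ is algebraically hyperbolic if $\kappa\geq n-2$, and that it contains a line if and only if $\kappa\leq n-4$. He conjectured algebraic hyperbolicity in the remaining case $\kappa=n-3$ when $n\geq5$ \cite[Conjecture 4.6]{Mi}. Yeong \cite{Ye} had treated products of two projective spaces, leaving open the bidegrees $(7,3)$, $(6,3)$ and $(5,b)$, $b\geq3$, in $\PP^3\times\PP^1$. Kwon and Seo \cite{KS} proved the equivalence of (i)--(iv) when $n\geq5$ and $P$ is the maximal parabolic subgroup of a long root. For $n\geq6$, the statement about (ii) in that setting is due to Abe (see \cite[Theorem 1.6]{KS}).

Our results cover the short roots, the higher Picard numbers, and all fourfolds, including Yeong's bidegrees. They also reach values of $\kappa$ about half as large, where $X$ does contain lines.

\subsection*{0.4. Method of proof}

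We use the variational method of Clemens, Ein and Voisin, in the form given to it in \cite{ClR} and \cite{CR1}. The normal sheaf of a subvariety is built from quotients of kernel bundles, and each quotient defines a moving linear space. The only quotients which can be too negative define a moving line $\ell\subset A$ of small degree.

The papers above go on to show that $\ell$ has high contact with $X$, and then study the contact locus. This uses the transitivity of $G$ on lines, which fails for short roots. We do not determine how $\ell$ meets $X$. If the normal sheaf is very negative along a curve, then the rank two bundle defined by $\ell$ is unstable, and its destabilizing point is a zero of high order of the equation of $X$ on $\ell$. This multiple zero persists under deformation, which forces a quotient of large rank and large degree. Section 2 makes the comparison precise.

For $n=4$ we also need a height inequality for sections of families of curves. The idea of using one is due to Lou and Zhao \cite{LZ}.

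\subsection*{0.5. Notation}

The group $G$ is semisimple and simply connected, and $\hat G=G\times\CC^*$. We put $V_i=H^0(A,H_i)$ and embed $A$ in $\prod\PP(V_i)$, where $\PP(V_i)$ parametrizes quotients. A \emph{line of type $i$} is the product of a line in the $i$-th factor with a point in each other factor.

We write $-K_A=\sum c_iH_i$. The lines of type $i$ in $A$ through a given point form a variety of dimension $c_i-2$, and $0\leq c_i-2\leq n-1$. We will use Kostant's theorem (see \cite{KR}, \cite[\S3.5]{BK}): the ring
\[ \bigoplus_{m_1,\dots,m_\rho\geq0}H^0\Big(A,\sum m_iH_i\Big) \]
is the quotient of $\Sym(\bigoplus V_i)$ by an ideal generated by multihomogeneous elements of total degree two. We call these the \emph{quadrics of $A$}.

Finally, $L=\sum d_iH_i$ is ample, $S=H^0(A,L)$, and $X_F$ is the hypersurface defined by $F\in S$. Thus $\kappa_i=d_i-c_i$.

\subsection*{0.6. Contents}\mbox{}

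\noindent\textbf{Section 1.} Invariant families and their normal sheaves.

\noindent\textbf{Section 2.} The normal sheaf along a moving line.

\noindent\textbf{Section 3.} Subvarieties outside $\Lin(X)$.

\noindent\textbf{Section 4.} Curves on hypersurfaces in homogeneous fourfolds.

\noindent\textbf{Section 5.} Heights and the classification in dimension four.

\section{Invariant families and their normal sheaves}

This section recalls the variational method (compare \cite{ClR}, \cite{CR1}, \cite{Mi}). Here and in Section 2 we assume $\kappa\geq1$.

Let $\cX\subset A\times S$ be the universal hypersurface. By a \emph{family} we mean a $\hat G$-invariant irreducible closed subvariety $\cY\subset\cX$ which dominates $S$ with fibers of positive dimension.

\begin{lemma}\label{spread}
Let $F_0$ be very general and let $Y_0\subset X_{F_0}$ be a subvariety of positive dimension. There is a family $\cY$ such that, for very general $F$ and every component $Y$ of $\cY_F$, the pair $(X_F,Y)$ is obtained from $(X_{F_0},Y_0)$ by applying an automorphism of $\CC$ over $\bar\QQ$ and an element of $G$.
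\end{lemma}

\begin{proof}
We may define $A$ and $G$ over $\bar\QQ$, and it suffices that $F_0$ be generic over $\bar\QQ$. Let $\cB$ be the closure over $\bar\QQ$ of the point $(F_0,[Y_0])$ in the relative Hilbert scheme. It dominates $S$, and its very general points are conjugate to $(F_0,[Y_0])$. Through a very general point of $\cB$ choose a locally closed subvariety $\cB_0$ which is quasi-finite and dominant over the rational quotient $S/\hat G$. Let $\cY$ be the closure of the union of the $\hat G$-translates of the general members of $\cB_0$.

A smooth $X_F$ has ample canonical bundle, hence finitely many automorphisms. So only finitely many of these translates lie over a general $F$, and they are the components of $\cY_F$.
\end{proof}

All the properties of $Y_0$ considered below are preserved by these operations. We may therefore work with the very general fiber of a family.

Let $r$ be the codimension of $\cY$ in $\cX$. On $A$ consider the bundles
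\[ M=\Ker(S\otimes\cO\to L),\qquad M_i=\Ker(V_i\otimes\cO\to H_i). \]
Multiplication by $\Phi\in H^0(L-H_i)$ maps $M_i$ to $M$. The images of all these maps span $M$, since $S$ is spanned by monomials in the $V_i$.

Let $y=(x,F)$ be a general point of $\cY$. The kernel of $T_y\cX\to T_xA$ is $M_x$, and $T_y\cY\to T_xA$ is surjective by invariance. So the kernel $W_y$ of the latter map has codimension $r$ in $M_x$. Put $N_y=M_x/W_y$.

\begin{notation}
A \emph{chain} is a sequence of sections $\Phi_\alpha\in H^0(L-H_{i_\alpha})$, $1\leq\alpha\leq s$, such that for general $y$ the images $N_\alpha$ of $\sum_{\beta\leq\alpha}\Phi_\beta M_{i_\beta}$ satisfy
\[ 0=N_0\subsetneq N_1\subsetneq\dots\subsetneq N_s=N_y . \]
Chains exist. The step $\alpha$ has \emph{type} $i_\alpha$ and \emph{rank} $r_\alpha=\dim N_\alpha/N_{\alpha-1}$, and $\sum r_\alpha=r$. Let $I_\alpha$ be the kernel of $M_{i_\alpha}\to N_\alpha/N_{\alpha-1}$. It consists of the equations of a linear space $\Lambda_\alpha\subset\PP(V_{i_\alpha})$ of dimension $r_\alpha$ through the image of $x$.
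\end{notation}

Fix a chain, and a projective resolution $\cY'\to\cY$ on which the maps $y\mapsto\Lambda_\alpha$ are morphisms. The $I_\alpha$ extend to subbundles of the $M_{i_\alpha}$ on $\cY'$. Let $U\subset\cY'$ be a dense open set which maps isomorphically to its image and on which the description above holds. We may shrink $U$ in a way that depends only on the chain. For very general $F$, each component $Y'$ of $\cY'_F$ meets $U$ and is a resolution of a component of $\cY_F$.

\begin{notation}
A \emph{test curve} is a nonconstant map from a smooth projective curve $C$ to such a $Y'$, whose image meets $U$. We pull bundles back to $C$ without changing their names, and put
\[ e_i=H_i\cdot C,\qquad \delta=\sum e_i,\qquad k_\alpha=-\deg I_\alpha\geq0 . \]
Thus $k_\alpha$ is the Pl\"ucker degree of the family of spaces $\Lambda_\alpha$ over $C$. Let $W$ be the kernel of $T_{\cY'}|_C\to T_A|_C$. It injects into $M$, and $N=M/W$ is a coherent sheaf of rank $r$ on $C$. Degrees of coherent sheaves include the length of the torsion.
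\end{notation}

\begin{lemma}\label{basic}
For every test curve,
\[ K_{Y'}\cdot C\geq\sum\kappa_ie_i+\deg N,\qquad \deg N\geq\sum_\alpha(k_\alpha-e_{i_\alpha}). \]
\end{lemma}

\begin{proof}
The bundle $T_{\cY'}|_C$ has degree $-K_{Y'}\cdot C$, and its image in $T_A|_C$ has full rank. Hence $\deg W\geq(K_A-K_{Y'})\cdot C$. Since $\deg M=-L\cdot C$, the first inequality follows. The chain filters a subsheaf of full rank in $N$. Modulo torsion the graded pieces are the bundles $M_{i_\alpha}/I_\alpha$, which gives the second inequality.
\end{proof}

\begin{lemma}\label{gen}
Let $b\geq0$. Suppose that a sheaf of rank $q$ on $C$ is generated by images of bundles which have degree at least $-b$ and embed in trivial bundles. Then it has degree at least $-qb$.
\end{lemma}

\begin{proof}
A subsheaf of a trivial bundle has degree at most $0$. So every quotient of one of the given bundles has degree at least $-b$. Add their images one at a time, raising the rank each time. After at most $q$ steps we have a subsheaf of full rank.
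\end{proof}

\section{The normal sheaf along a moving line}

We now fix a step of rank one and derive from it a second lower bound for the degree of the whole of $N$.

\begin{notation}\label{line}
Let the step have type $i$, and drop the index $\alpha$. Put
\[ d=d_i,\quad e=e_i,\quad e'=\delta-e,\quad L'=L-dH_i,\quad \lambda=L'\cdot C . \]
Let $\ell$ be the line of type $i$ through $x$ with projection $\Lambda$. The bundle $E=(V_i\otimes\cO)/I$ of linear forms on $\ell$ is globally generated, of rank $2$ and degree $k$. The forms vanishing at $x$ make up the line subbundle $R=M_i/I$, of degree $k-e$. Let $J\subset M$ be generated by the multiples of $I$ and of the $M_j$ with $j\neq i$.
\end{notation}

We shrink $U$ so that each of the inclusions $\ell\subset A$ and $\ell\subset X_F$ holds everywhere on $U$ or nowhere on $U$. If only the first one holds, we also arrange that the multiplicities of the zeros of $F|_\ell$ are the same at all points of $U$.

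The quadrics of $A$ control the case $\ell\not\subset A$, as in \cite[\S3]{Mi}.

\begin{lemma}\label{quadrics}
If $\ell\subset A$, then $M/J\cong R\otimes\Sym^{d-1}E\otimes L'$. If $\ell\not\subset A$, then $\rank M/J\leq1$ and $e-k\leq\max(k,e')$.
\end{lemma}

\begin{proof}
By Kostant's theorem, $(S\otimes\cO)/J$ is the quotient of $\Sym^dE\otimes L'$ by the multiples of the restrictions to $\ell$ of the quadrics of $A$. If $\ell\subset A$, these restrictions vanish and the first claim follows.

Otherwise some quadric has nonzero restriction. Since it vanishes at $x$, it gives a nonzero section of $R\otimes E$, or of $R\otimes H_j$ for some $j\neq i$. An invertible subsheaf of $E$ has degree at most $k$, so $e-k\leq k$ or $e-k\leq e_j$. The multiples of this section have corank at most $2$ in $\Sym^dE\otimes L'$, so $M/J$ has rank at most $1$.
\end{proof}

For the rest of the section assume that $\ell\subset A$ and $\ell\not\subset X_F$. Then $F|_\ell$ is a nonzero section of $M/J$.

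Let $\mu\geq\nu\geq0$ be the Harder--Narasimhan slopes of $E$, so that $\mu+\nu=k$. Put
\[ \theta=\mu-\nu,\qquad \sigma=k-e+\lambda+(d-1)\nu . \]
If $\theta=0$, then $M/J$ is semistable of slope $\sigma$. If $\theta>0$, the subbundle of $E$ of degree $\mu$ consists of the forms vanishing at a point $z\in\ell$. Filter $\Sym^{d-1}E$ by the order of vanishing at $z$. The graded pieces of the resulting filtration of $M/J$ are line bundles, and the piece of order $p$ has degree $\sigma+p\theta$, for $0\leq p\leq d-1$.

In either case, a quotient $Q$ of $M/J$ of rank $t$ satisfies
\begin{equation}\label{HN}
\deg Q\ \geq\ t\sigma+\binom t2\theta\ \geq\ t(k-e+\lambda)+\binom t2k .
\end{equation}
The second inequality holds because $\theta=k-2\nu$ and $t\leq d$. The section $F|_\ell$ shows that $\sigma+(d-1)\theta\geq0$, and therefore
\begin{equation}\label{bezout}
e\leq dk+\lambda .
\end{equation}

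Next we differentiate the line. The differential of $\Lambda$ maps $T_{\cY'}$ to $I^*\otimes E$. A vector in $W$ does not move $x$, so it is mapped into $I^*\otimes R$. Define
\[ W'=\Ker(W\to I^*\otimes R),\qquad a=\rank W/W', \]
\[ t=\rank M/(J+W'),\qquad D=\deg M/(J+W'). \]
Since $M/W'$ has rank $r+a$, we have $t\leq r+a$. A fiber of $U\to A$ is mapped to the variety of lines of type $i$ through a point, so $a\leq c_i-2\leq n-1$.

\begin{lemma}\label{lift}
With this notation,
\[ \deg N\geq a(e-k)-\min(a,1)\,k-(r+a-t)(k+e')+D . \]
\end{lemma}

\begin{proof}
We have
\[ \deg N=-\deg(W/W')+\deg\big((J+W')/W'\big)+D . \]
The bundle $I^*$ is globally generated of degree $k$, so its subsheaves have degree at most $k$. Hence
\begin{equation}\label{vertical}
\deg(W/W')\leq a(k-e)+\min(a,1)\,k .
\end{equation}
The sheaf $(J+W')/W'$ has rank $r+a-t$. It is generated by images of $I$ and of the $M_j$ with $j\neq i$, so Lemma \ref{gen} applies with $b=k+e'$.
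\end{proof}

When $k$ is small, (\ref{HN}) allows $D$ to be close to $-te$. The following estimate cuts this loss roughly in half.

\begin{proposition}\label{half}
We have
\[ D\geq-\Big(\frac{t+1}2-\frac1{t+2}\Big)e . \]
\end{proposition}

\begin{proof}
If $\sigma\geq0$, then $D\geq0$ by (\ref{HN}). So assume $\sigma<0$. Since $M/J$ has a nonzero section, $\theta>0$. Moreover $z\neq x$ at a general point of $C$, because otherwise $k-e=\deg R=\mu$ and $\sigma\geq0$.

Let $m$ be the order of $F|_\ell$ at $z$, at a general point of $C$. Then $F|_\ell$ induces a nonzero section of the graded piece of order $m$, so
\begin{equation}\label{order}
\sigma+m\theta\geq0 .
\end{equation}

We claim that $t\geq m-1$. Take a vector of $W'$ at a general point of $C$, with image $\dot F\in S$. Represent it by a holomorphic arc $(x_\tau,F_\tau)$ in $U$. The point $x_\tau$ and the line $\ell_\tau$ are stationary to first order at $\tau=0$, so we can choose parametrizations of the $\ell_\tau$ which are stationary to first order as well. The multiplicities of the zeros of $F_\tau|_{\ell_\tau}$ do not depend on $\tau$. Hence the zero $z$ does not split, and in an affine coordinate $\zeta$ near $z$ we can write
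\[ F_\tau|_{\ell_\tau}=(\zeta-z_\tau)^m\,h_\tau(\zeta) \]
with $z_\tau$ and $h_\tau$ holomorphic in $\tau$. Differentiating at $\tau=0$ shows that $\dot F|_\ell$ vanishes to order at least $m-1$ at $z$. As $z\neq x$, these are $m-1$ independent conditions on the fiber of $M/J$. This proves the claim.

By (\ref{order}) we get $|\sigma|\leq(t+1)\theta$. Also $|\sigma|\leq e-k\leq e-\theta$. Together these give $(t+2)|\sigma|\leq(t+1)e$. Now (\ref{HN}) yields
\[ D\ \geq\ -t|\sigma|+\binom t2\frac{|\sigma|}{t+1}\ =\ -\frac{t(t+3)}{2(t+1)}\,|\sigma|\ \geq\ -\frac{t(t+3)}{2(t+2)}\,e , \]
which is the stated bound.
\end{proof}

\section{Subvarieties outside $\Lin(X)$}

Lemma \ref{basic} suffices when all the moving lines have large degree, and Section 2 applies when one of them has small degree. The hypothesis needed depends only on the codimension of the subvariety.

\begin{theorem}\label{main}
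Let $X\in|L|$ be very general, and let $Y\subset X$ be a subvariety of positive dimension and of codimension $r$, with $Y\not\subset\Lin(X)$. If $\kappa\geq(r+1)/2$, then $K_{Y'}-\frac1{4n}H$ is pseudo-effective on any resolution $Y'$ of $Y$. In particular, this holds for every such $Y$ if $\kappa\geq(n-1)/2$.
\end{theorem}

\begin{proof}
The conclusion does not depend on the resolution. By Lemma \ref{spread} we may assume that $Y'$ comes from a family with a chain. A divisor is pseudo-effective if it has nonnegative degree on the general member of every covering family of curves \cite{BDPP}. So it suffices to prove that
\[ K_{Y'}\cdot C\geq\frac{\delta}{4n} \]
for every test curve. By Lemma \ref{basic},
\begin{equation}\label{budget}
K_{Y'}\cdot C\geq\frac{r+1}2\,\delta+\deg N .
\end{equation}

A step of rank $r_\alpha\geq2$ satisfies $k_\alpha-e_{i_\alpha}\geq-r_\alpha\delta/2$. Suppose that every step of rank one satisfies $k_\alpha-e_{i_\alpha}\geq-\delta/2-\delta/(4n)$. Then $\deg N\geq-r\delta/2-\delta/4$ by Lemma \ref{basic}, and $K_{Y'}\cdot C\geq\delta/4$.

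Otherwise there is a step of rank one for which, in Notation \ref{line},
\[ e-k=\frac\delta2+\eta,\qquad k+e'=\frac\delta2-\eta,\qquad \eta>\frac{\delta}{4n}. \]
By Lemma \ref{quadrics} we have $\ell\subset A$. Since $Y\not\subset\Lin(X)$, we have $\ell\not\subset X$. Lemma \ref{lift} and (\ref{budget}) now give
\begin{equation}\label{key}
K_{Y'}\cdot C\geq\frac{t+1}2\,\delta+(r+2a-t)\eta-\min(a,1)\,k+D .
\end{equation}
Recall that $t\leq r+a\leq2n-3$.

\emph{Case 1: $a=0$ or $k\leq\eta$.} Since $r+2a-t\geq a$, the two middle terms of (\ref{key}) have nonnegative sum. Proposition \ref{half} and $e\leq\delta$ give
\[ K_{Y'}\cdot C\geq\frac{\delta}{t+2}\geq\frac{\delta}{2n-1}. \]

\emph{Case 2: $a\geq1$ and $k>\eta$.} By (\ref{HN}) we have $D\geq-t(\delta/2+\eta)+\binom t2k$. Also $r+2a-2t\geq1-t$. Hence
\[ K_{Y'}\cdot C\geq\frac\delta2+(1-t)\eta+\Big(\binom t2-1\Big)k . \]
For $t\leq1$ the right side is at least $\delta/2-k$. For $t\geq2$ it is at least
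\[ \frac\delta2+\Big(\binom t2-t\Big)\eta\ \geq\ \frac\delta2-\eta\ \geq\ \frac\delta2-k . \]
Finally $\delta/2-k=e'+\eta>\delta/(4n)$.
\end{proof}

\begin{theorem}\label{five}
Let $n\geq5$ and let $X\in|L|$ be very general. Then the conditions {\rm(i)--(iv)} of the introduction are equivalent.
\end{theorem}

\begin{proof}
Each of (i) and (ii) implies (iii). By \cite[Theorem 4.2]{Mi}, a general $X$ contains a line of type $i$ if and only if $\kappa_i\leq n-4$. So (iii) and (iv) are equivalent. If they hold, then $\Lin(X)$ is empty and $\kappa\geq n-3\geq(n-1)/2$. Theorem \ref{main} then gives (i). It also gives (ii), because $H$ is big on every $Y'$.
\end{proof}

\section{Curves on hypersurfaces in homogeneous fourfolds}

Let $n=4$ and $\kappa\geq1$. Then $X$ contains no line, and Theorem \ref{main} applies to all its subvarieties except curves. The variety $A$ is one of
\[ \PP^4,\quad Q^4,\quad \PP^3\times\PP^1,\quad Q^3\times\PP^1,\quad \PP^2\times\PP^2,\quad \PP^2\times\PP^1\times\PP^1, \]
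\[ (\PP^1)^4,\quad (SL_3/B)\times\PP^1,\quad Sp_4/B, \]
where $Q^m$ is a smooth quadric and $B$ is a Borel subgroup. On the second row all the $c_i$ equal $2$. We let special linear groups act on the projective spaces and spin groups on the quadrics. Then $G$ is transitive on the pointed lines of each type.

Call $(A,L)$ \emph{exceptional} if $A$ has a factor $\PP^2$ on which $L$ has degree $4$. In this section we assume that $(A,L)$ is not exceptional. For a family of curves we have $r=2$, and we take $C=Y'$, of genus $g$, as the test curve.

\begin{proposition}\label{three}
For a family of curves, one of the following holds.
\begin{itemize}
\item[(a)] There is a chain with a single step, of type $i$ and rank $2$, and
\[ 2g-2\geq(\kappa_i-1)e_i+k_1+\sum_{m\neq i}e_m . \]
\item[(b)] There is a chain with two steps, of types $i\neq j$, and
\[ 2g-2\geq(\kappa_i-1)e_i+(\kappa_j-1)e_j+k_1+k_2+\sum_{m\neq i,j}e_m . \]
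\item[(c)] $2g-2\geq\delta/(2+2\max_jd_j)$.
\end{itemize}
\end{proposition}

\begin{proof}
The inequalities in (a) and (b) follow from Lemma \ref{basic}. Suppose that neither kind of chain exists. Then at a general point the multiplication maps $M_j\to N_y$ have rank at most one, and two nonzero maps of different types have the same image. The images span the plane $N_y$, so all the nonzero maps have a single type $i$. They lie in a linear space of maps of rank at most one whose images are not all equal. Hence they have a common kernel $I$.

Use Notation \ref{line} for the first step of a chain. The line $\ell$ does not depend on the chain, so it depends $\hat G$-equivariantly on $y$. We have $J\subset W$ generically. Thus $N$ modulo torsion is a quotient of $M/J$ of rank $2$, and $\ell\subset A$ by Lemma \ref{quadrics}. By (\ref{bezout}) we have $\delta\leq(1+\max_jd_j)(k+e')$, so it is enough to prove
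\begin{equation}\label{goal}
2g-2\geq\frac k2+e' .
\end{equation}

Lemma \ref{basic} and (\ref{HN}) give
\[ 2g-2\geq(\kappa_i-2)e+3k+2\lambda+e' . \]
This proves (\ref{goal}) unless $\kappa_i=1$ and $e>5k/2+\lambda$, which we now assume. In particular $d=c_i+1$.

Choose coordinates $u,v$ on $\ell$ with $u(x)=0$. The line bundle $R^d\otimes L'$ has negative degree, so $F|_\ell$ is not proportional to $u^d$ at a general point of $C$. The operator $u\,\partial_v$ is nilpotent with kernel $\CC u^d$. Hence $F|_\ell$ and $u\,\partial_v(F|_\ell)$ are linearly independent. Both lie in the image of $W'$, since they come from the stabilizer of $(x,\ell)$ in $\hat G$. Therefore $t\leq d-2$. We also have $t\geq2$, because $J+W'\subset W$ generically, and $a=c_i-2$ by transitivity.

Put $q=2+a-t=c_i-t$, so that $1\leq q\leq3$. Lemmas \ref{basic} and \ref{lift}, together with (\ref{HN}), give
\begin{equation}\label{small}
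2g-2\geq(q-1)(e-2k)+\Big(\binom t2-1\Big)k+t\lambda-(q-1)e' .
\end{equation}
Here $e-2k\geq k/2$. Since all $d_j\geq3$, we have $t\lambda-(q-1)e'\geq e'$. So (\ref{goal}) holds if $q\geq2$ or $t\geq3$.

If $q=1$ and $t=2$, then $c_i=3$ and $d=4$. As $(A,L)$ is not exceptional, $H_i$ comes from a factor $Q^3$. Let $E^{*\perp}\subset V_i^*\otimes\cO$ be the orthogonal of the isotropic plane $E^*$. Because $\Lambda$ stays on the quadric, $W/W'$ embeds in $(E^{*\perp}/E^*)\otimes R$. The line bundle $E^{*\perp}/E^*$ carries a nondegenerate quadratic form, so it has degree $0$. Thus (\ref{vertical}) improves to $\deg(W/W')\leq k-e$. This adds $k$ to the right side of (\ref{small}), and (\ref{goal}) follows.
\end{proof}

In cases (a) and (b), each point of $C$ determines a surface $\Sigma\subset\prod\PP(V_m)$ through $x$. It is the product of the plane $\Lambda_1$, respectively of $\Lambda_1\times\Lambda_2$, with the remaining coordinates of $x$. These surfaces are parametrized by a product $\Gamma$ of Grassmannians and projective spaces. Let $h_\Gamma$ be the sum of the hyperplane classes of its factors. In both cases the map $C\to\Gamma$ satisfies
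\begin{equation}\label{base}
h_\Gamma\cdot C\leq2g-2 .
\end{equation}

\begin{proposition}\label{elliptic}
A very general $X$ contains no curve of geometric genus $0$ or $1$.
\end{proposition}

\begin{proof}
Lemma \ref{spread} and Proposition \ref{three} exclude genus $0$. If $g=1$, we are in case (a) or (b), and $\Sigma$ is constant along $C$. In case (a) we have $e_i>0$, so $\kappa_i=1$. In case (b) we have $e_i,e_j>0$, so $\kappa_i=\kappa_j=1$. A quadric of $A$ which is nonzero on $\Sigma$ cuts out only rational curves on it. Hence $\Sigma\subset A$.

Thus $X\cap\Sigma$ is a curve with an elliptic component and no rational component. The restriction $S\to H^0(\Sigma,L)$ is surjective. So it suffices to show that the codimension of the locus of such curves in $|L|_\Sigma|$ exceeds the dimension of the family of surfaces $\Sigma\subset A$. Recall that the integral curves of class $\beta$ and geometric genus $1$ on $\Sigma$ depend on at most $-K_\Sigma\cdot\beta$ parameters.

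In case (a), the plane lies in a factor $\PP^4$, $Q^4$ or $\PP^3$. Then $d_i$ is $6$, $5$ or $5$, and the planes in $A$ depend on $6$, $3$ or $4$ parameters, respectively. The curve $X\cap\Sigma$ is integral or is a sum of two cubics, and such curves depend on at most $3d_i$ parameters. Their codimension is at least $d_i(d_i-3)/2$, which is $9$, $5$ or $5$.

In case (b) we have $A\neq\PP^2\times\PP^2$, since the pair is not exceptional. By the list above we may assume $c_j=2$. The surface $\Sigma$ is determined by any one of its points and the two lines through that point. So it depends on at most $4+(c_i-2)+(c_j-2)-2=c_i$ parameters. The curve $X\cap\Sigma$ has bidegree $(c_i+1,3)$. Each of its components has both degrees at least $2$, so it is integral. The codimension of such curves is at least
\[ (4c_i+7)-(2c_i+8)=2c_i-1>c_i . \qedhere \]
\end{proof}

\section{Heights and the classification in dimension four}

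It remains to bound $\delta$ in cases (a) and (b). There $C$ is a section of the family of curves $X\cap\Sigma$, and (\ref{base}) bounds the degree of that family. Following \cite{LZ}, we use an inequality of Tan \cite{Tan}, in the form proved in \cite[\S2.3]{LZ}. Consider a relatively minimal semistable fibration of genus $\gamma\geq2$ over a curve of genus $g\geq2$, with $s$ singular fibers and relative dualizing sheaf $\omega$. Then every section $C$ satisfies
\begin{equation}\label{tan}
\omega\cdot C\leq(2\gamma-1)(2g-2+s).
\end{equation}
The next lemma puts the argument of \cite[\S4]{LZ} in a general setting.

\begin{lemma}\label{height}
Let $p:Z\to T$ be a morphism of projective algebraic sets, $h$ an ample class on $T$, and $H$ a line bundle on $Z$. There is a constant $b$ with the following property. Let $C\to Z$ be a map from a smooth projective curve of genus $g\geq2$. Suppose that the fiber of $p$ through the image of a general point of $C$ has dimension at most $1$ and contains no curve of geometric genus at most $1$. Then
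\[ H\cdot C\leq b\,(2g-2+h\cdot C). \]
\end{lemma}

\begin{proof}
We use Noetherian induction on $Z$. We may assume that $Z$ is irreducible and $p$ is surjective, and we may ignore the curves in any fixed proper closed subset of $Z$.

If $p$ is generically finite, then $bh-H$ is effective on $Z$ for some $b>0$, and we are done. Suppose that the general fiber has dimension at least $2$, or has a component of genus at most $1$. Then all curves satisfying the hypothesis lie in a proper closed subset, and we are done again.

So assume that the components of the general fiber are curves of geometric genus $\gamma\geq2$. By stable reduction there are a generically finite surjection $T'\to T$ of projective varieties and a stable curve $Z'\to T'$ of genus $\gamma$, with smooth generic fiber, which is birational over $T'$ to a component of $Z\times_TT'$ dominating $Z$. Let $Z''$ be the graph of $Z'\dashrightarrow Z$. The sheaf $\omega=\omega_{Z'/T'}$ is relatively ample, and $h$ is big on $T'$. Hence there are $b_0,b_1>0$ such that $b_1(\omega+b_0h)-H$ is represented by an effective divisor on $Z''$. Choose also a divisor $\Delta\in|mh|$ on $T$ outside which $T'\to T$ is finite \'etale and $Z'\to T'$ is smooth.

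Let $C$ lie outside a suitable proper closed subset of $Z$. Then some component $C'$ of the normalization of $C\times_TT'$, of degree $w\geq1$ over $C$, lifts to $Z''$ and lies neither in the effective divisor above nor over $\Delta$. Let $g'$ be its genus and $s$ the number of its points over $\Delta$. By the Hurwitz formula,
\[ 2g'-2+s\leq w\,(2g-2+m\,h\cdot C). \]
Apply (\ref{tan}) to the minimal resolution of $Z'\times_{T'}C'$. We obtain
\[ w\,H\cdot C\leq b_1w\big((2\gamma-1)(2g-2+m\,h\cdot C)+b_0\,h\cdot C\big). \qedhere \]
\end{proof}

\begin{theorem}\label{four}
Let $n=4$ and let $X\in|L|$ be very general. If $(A,L)$ is not exceptional, then the conditions {\rm(i)--(iv)} of the introduction are equivalent. If it is exceptional, then $X$ contains a curve of geometric genus at most $1$.
\end{theorem}

\begin{proof}
Suppose that $(A,L)$ is not exceptional. As in Theorem \ref{five}, we only have to deduce (i) and (ii) from $\kappa\geq1$. Theorem \ref{main} and Proposition \ref{elliptic} give (ii).

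For (i), by Lemma \ref{spread} and Proposition \ref{three} it suffices to bound $\delta/(2g-2)$ in cases (a) and (b), independently of the family. Apply Lemma \ref{height} to
\[ T=|L|\times\Gamma,\qquad Z=\{(X,\Sigma,x):x\in X\cap\Sigma\}, \]
with $h$ the sum of $h_\Gamma$ and the hyperplane class of $|L|$. The curve $C$ maps to $Z$ and is constant in the factor $|L|$. By Proposition \ref{elliptic} it satisfies the hypotheses of the lemma. With (\ref{base}) we get $\delta\leq2b(2g-2)$. There are only finitely many choices of $\Gamma$, so (i) follows.

The exceptional cases appear in \cite{Ye} and \cite{Mi}; here is a short argument. Write $A=\PP^2\times A'$, where $A'$ is a surface. A general $F$ defines a finite morphism from $A'$ to the space $\PP^{14}$ of plane quartics. Its image meets the closure of the locus of irreducible quartics with two nodes, which has codimension $2$. Every component of the corresponding fiber of $X\to A'$ has geometric genus at most $1$.
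\end{proof}

In particular, very general hypersurfaces of bidegrees $(7,3)$, $(6,3)$ and $(5,b)$, $b\geq3$, in $\PP^3\times\PP^1$ are algebraically hyperbolic.

\end{document}
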